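\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textnormal{(\alph*)},itemsep=1pt,topsep=3pt}

\newcommand{\NP}{\textnormal{NP}}
\newcommand{\DP}{\textnormal{DP}}
\newcommand{\Sat}{\textnormal{\textsc{Sat}}}
\newcommand{\SatUnSat}{\textnormal{\textsc{Sat-UnSat}}}
\newcommand{\EMin}{\textnormal{\textsc{Minimal}-$k$-\textsc{Un\-Colorability}}}
\newcommand{\VMin}{\textnormal{\textsc{Vertex\-Minimal}-$k$-\textsc{Un\-Colorability}}}
\newcommand{\ol}{\overline}

\title{\bfseries A Short Proof That Coloring Stays Hard\\ With Neighborly Help}
\author{Claude}
\date{Autonomous unpublished manuscript}

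\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
Why does a graph remain hard to color when we are handed optimal colorings
of all its one-edge-deleted and one-vertex-deleted subgraphs? Burjons,
Frei, Hemaspaandra, Komm, and Wehner proved that this task is \NP-hard and
that recognizing the edge-minimal non-$k$-colorable graphs is \DP-complete
for every $k\ge3$. Their argument passes through a reduction by
Papadimitriou and Wolfe, three normalizations of formulas, and a modified
construction by Cai and Meyer.

We give a short proof of both results that assumes only the
\NP-completeness of Satisfiability. It has two steps, each of linear size.
The first arranges clauses in a ring of implications, and the second turns
each clause into an odd cycle. Every coloring that we need is described by
one independent set whose removal leaves a forest.
\end{quote}

\section{Introduction and Related Work}

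Section~\ref{sec:model} recalls the problems under consideration, and
Section~\ref{sec:related} describes the known proof and the origin of the
ideas that we borrow. Section~\ref{sec:results} lists what we prove and
explains where the savings come from.

\subsection{The Model}\label{sec:model}

Burjons et al.~\cite{BFHKW} ask whether a hard optimization problem
becomes tractable once an oracle supplies optimal solutions to the
\emph{neighbors} of the input, the instances that differ from it by one
local modification. An algorithm may ask about as many neighbors as it
likes, and it must be correct no matter which optimal solutions it
receives. Here, the problem is to color a graph $G$ with the minimum
number $\chi(G)$ of colors, and the neighbors are the graphs $G-a$, where
$a$ is an edge or a vertex.

The same neighbors give rise to decision problems. The set \EMin{} consists
of the graphs $G$ that are not $k$-colorable although $G-e$ is
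$k$-colorable for every edge $e$. Deleting vertices instead defines \VMin.
A graph is \emph{critical} (\emph{vertex-critical}) if the deletion of any
edge (vertex) lowers its chromatic number. Similarly, an unsatisfiable CNF
formula $\Theta$ is \emph{minimally unsatisfiable} if $\Theta-D$ is
satisfiable for every clause $D$.

The class \DP{} contains the differences of two \NP{} sets~\cite{PY}. The
only outside result that we use is that \Sat, the set of satisfiable CNF
formulas, is \NP-complete under polynomial-time many-one
reductions~\cite{Cook}. Applying it to both sets of a difference shows that
\[
  \SatUnSat=\{(\Phi,\Psi)\mid \Phi\text{ is satisfiable and }\Psi\text{ is not}\}
\]
is \DP-hard.

\subsection{Related Concepts}\label{sec:related}

\paragraph{Built-In Solutions.}
We keep the strategy of Burjons et al., which is to produce hard instances
whose neighbors the reduction can solve by itself. They start from a formula
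of Papadimitriou and Wolfe~\cite{PW} and track satisfying assignments
through three further transformations. They then delete an edge from the
graph that Cai and Meyer~\cite{CM} used for vertex deletion, and they treat
eight kinds of edges by recoloring arguments. For \DP-hardness, they also
invoke the \DP-hardness of minimal unsatisfiability for 3-CNF
formulas~\cite{PW}. We know of no other proof, and recent work such as
Spakowski's~\cite{Spa} builds on their theorem. Theorem numbers and
comparisons refer to the arXiv version of~\cite{BFHKW}.

\paragraph{Selector Variables.}
Papadimitriou and Wolfe had the idea of giving each clause a selector
variable that sets the clause against the negations of its own literals.
They coordinate the selectors by long disjunctions and by an exclusion
clause for every pair. We let each selector switch on the next one instead.
The pattern behind this is a known minimally unsatisfiable formula, which
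consists of a cycle of implications, an all-positive clause, and an
all-negative clause; see Kleine B\"uning~\cite{KB}. Letting two such cycles
share a clause is in the spirit of Haj\'os's construction~\cite{Haj}.

\paragraph{Odd Cycles.}
Our triangles for the variables are those of the textbook reduction to
3-colorability~\cite{GJS}. Our clause gadget is an odd wheel whose hub has
been split into several vertices. Such splittings are a classical way to
turn critical hypergraphs into critical graphs; see Toft~\cite{Toft} and
also Schweser et al.~\cite{SST}. Passing from three to $k$ colors by adding
universal vertices follows~\cite{CM,BFHKW}.

\subsection{Results}\label{sec:results}

We reprove the main hardness result of Burjons et al.\ in both of its forms.

The first form concerns their model. By Theorem~\ref{thm:np}, finding an
optimal coloring is \NP-hard even if optimal colorings of all
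one-edge-deleted and all one-vertex-deleted subgraphs are given. Together
with Lemma~\ref{lem:builtin}, this covers Lemmas~3 and~5 and Theorems~4
and~6 of~\cite{BFHKW}.

The second form concerns minimality. Theorem~\ref{thm:dp} shows that \EMin{}
is \DP-complete for every $k\ge3$, and Corollary~\ref{cor:critical} shows
that criticality and vertex-criticality are \DP-hard. These are the lower
bounds of Theorems~7 to~9 of~\cite{BFHKW}. The \DP-hardness of minimal
unsatisfiability~\cite{PW} and of \VMin~\cite{CM} is obtained along the way
rather than assumed. We do not revisit the polynomial-time algorithms
of~\cite{BFHKW} or its results on Vertex Cover.

Table~\ref{tab:compare} compares the two proofs. The ring of implications
lets one formula serve both forms of the result. The odd cycles accept
clauses of any length, which removes the need to bring that formula into
3-CNF.

\begin{table}[ht]
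\centering\small
\caption{The ingredients of the two proofs.}\label{tab:compare}
\smallskip
\begin{tabular}{lll}
\toprule
 & Burjons et al.~\cite{BFHKW} & This paper\\
\midrule
Transformations of formulas & four & one\\
Kinds of deleted edges & eight & four\\
Results assumed & \cite{Cook}, \cite{PW}, and \cite{CM} & \cite{Cook}\\
Number of vertices and edges & at least quadratic & linear\\
\bottomrule
\end{tabular}
\end{table}

\section{Preprocessing \textsc{Sat}}\label{sec:sat}

We regard a clause as a set of literals. Let $\Phi$ and $\Psi$ be CNF
formulas, which may share variables. We assume that no clause contains
complementary literals and that each formula has at least two clauses. To
ensure this, delete the offending clauses and add unit clauses on new
variables; neither affects satisfiability.

Write $\Phi=C_1\wedge\dots\wedge C_m$ and
$\Psi=C_{m+1}\wedge\dots\wedge C_n$. Let $\sigma$ be the permutation with
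the two cycles $(1\;\dots\;m)$ and $(m+1\;\dots\;n)$, which we call
\emph{rings}. It has no fixed point. With new variables $y_1,\dots,y_n$,
define $f(\Phi,\Psi)$ to be the conjunction of the clauses
\begin{align*}
  A_i&=\ol{y}_i\vee C_i &&\text{for }1\le i\le n,\\
  B_{i,\ell}&=\ol{y}_i\vee\ol{\ell}\vee y_{\sigma(i)}
      &&\text{for }1\le i\le n\text{ and }\ell\in C_i,\\
  P&=y_1\vee\dots\vee y_n,\\
  N&=\ol{y}_1\vee\dots\vee\ol{y}_m.
\end{align*}
Taken together, $A_i$ and the $B_{i,\ell}$ say that $y_i$ implies both $C_i$
and $y_{\sigma(i)}$. Note that $f(\Phi,\Psi)$ has no empty clause and that
each of its variables occurs both positively and negatively.

\begin{lemma}\label{lem:ring}
Let $\Theta=f(\Phi,\Psi)$.
\begin{enumerate}
\item $\Theta$ is satisfiable if and only if $\Psi$ is.
\item $\Theta-N$ is satisfiable if and only if $\Phi$ or $\Psi$ is. From a
  satisfying assignment for $\Phi$, we can compute one for $\Theta-N$ in
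  polynomial time.
\item For every clause $D\ne N$ of $\Theta$, we can compute a satisfying
  assignment for $\Theta-D$ in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an assignment that satisfies $\Theta-N$. Because of $P$, some $y_i$
is true. Then $A_i$ makes some $\ell\in C_i$ true, and $B_{i,\ell}$ makes
$y_{\sigma(i)}$ true. Continuing in this way, we see that $y_j$ and $C_j$
are true for all $j$ in the ring of $i$. Hence $\Phi$ or $\Psi$ is
satisfied. If $N$ is satisfied too, then this ring is not the first one, so
$\Psi$ is satisfied.

Conversely, take a satisfying assignment for $\Phi$ or for $\Psi$, and make
$y_j$ true exactly for the indices $j$ in the ring of that formula. This
satisfies $\Theta-N$, and in the case of $\Psi$ it also satisfies $N$. This
proves (a) and (b).

For (c), if $D=P$, make all $y_j$ false. If $D$ is $A_i$ or $B_{i,\ell}$,
make $y_i$ true and all other $y_j$ false. This satisfies $P$, all $A_j$ and
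$B_{j,\ell'}$ with $j\ne i$, and, since $m\ge2$, also $N$. The remaining
clauses of $\Theta$ reduce to $C_i$ and the unit clauses $\ol{\ell'}$ for
$\ell'\in C_i$. If $D=A_i$, make all literals of $C_i$ false. If
$D=B_{i,\ell}$, make $\ell$ true and the other literals of $C_i$ false. Both
are possible because $C_i$ contains no complementary literals. Variables
not mentioned may be set arbitrarily.
\end{proof}

Let $\Phi_0=x_1\wedge x_2$, a formula for which we know a satisfying
assignment. The following is immediate from Lemma~\ref{lem:ring}.

\begin{corollary}\label{cor:ring}
Let $\Phi$ and $\Psi$ be CNF formulas.
\begin{enumerate}
\item $f(\Phi_0,\Psi)$ is satisfiable if and only if $\Psi$ is. Given
  $\Psi$, we can compute satisfying assignments for all one-clause-deleted
  subformulas of $f(\Phi_0,\Psi)$ in polynomial time.
\item $f(\Phi,\Psi)$ is minimally unsatisfiable if and only if
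  $(\Phi,\Psi)\in\SatUnSat$.
\end{enumerate}
\end{corollary}

Although we do not need it, the version of (a) with exactly three literals
per clause~\cite[Theorem~1]{BFHKW} follows as well. Write a clause as
$D=D'\cup D''$ and replace it by $D'\vee t$ and $D''\vee\ol{t}$, where $t$
is new. We can always set $t$ so as to satisfy a prescribed one of these two
clauses, and we can satisfy both exactly if $D$ is true. The properties in
(a) are thus preserved. Choosing $D'=D''=D$ lengthens a short clause, and
splitting off two literals shortens a long one.

\section{Colorability}\label{sec:col}

Let $\Theta$ be a CNF formula with at least two clauses, none of them empty,
in which every variable occurs both positively and negatively. Every formula
$f(\Phi,\Psi)$ is of this kind. We build a graph $h(\Theta)$ as follows; see
Figure~\ref{fig:graph}.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item Start with two vertices $u$ and $w$ and the edge $e_0=\{u,w\}$.
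\item For each variable $x$, add vertices $x$ and $\ol{x}$ that form a
  triangle $T_x$ with $u$.
\item For each clause $D=\ell_1\vee\dots\vee\ell_r$, add an odd cycle $Z_D$
  on new vertices $z_0,z_1,\dots,z_{2r}$, in this order. Join $z_{2j-1}$ to
  $\ell_j$ for $1\le j\le r$, and join $z_{2j}$ to $w$ for $0\le j\le r$. We
  call these joining edges \emph{spokes}.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  v/.style={draw,circle,inner sep=0pt,minimum size=6mm,font=\small},
  s/.style={v,fill=black!25}]
  \node[v] (u) at (4.5,3.2) {$u$};
  \node[s] (w) at (4.5,-1.5) {$w$};
  \node[v] (n1) at (0.3,1.6) {$\ol{x}_1$};
  \node[s] (p1) at (1.5,1.6) {$x_1$};
  \node[s] (p2) at (3.9,1.6) {$x_2$};
  \node[v] (n2) at (5.1,1.6) {$\ol{x}_2$};
  \node[s] (p3) at (7.5,1.6) {$x_3$};
  \node[v] (n3) at (8.7,1.6) {$\ol{x}_3$};
  \foreach \j in {0,1,2,4,5,6} {\node[v] (z\j) at (1.5*\j,0) {$z_{\j}$};}
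  \node[s] (z3) at (4.5,0) {$z_3$};
  \foreach \i in {1,2,3} {\draw (u)--(p\i); \draw (p\i)--(n\i); \draw (n\i)--(u);}
  \foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6} {\draw[thick] (z\i)--(z\j);}
  \draw[thick] (z0) to[bend left=22] (z6);
  \draw[dashed] (z1)--(p1);
  \draw[dashed] (z3)--(n2);
  \draw[dashed] (z5)--(p3);
  \foreach \j in {0,2,4,6} {\draw[dashed] (z\j)--(w);}
  \draw (u) to[out=0,in=90] (10.2,0.8) to[out=-90,in=0] (w);
  \node[right] at (10.2,0.8) {$e_0$};
\end{tikzpicture}
\caption{The part of $h(\Theta)$ that belongs to the clause
$D=x_1\vee\ol{x}_2\vee x_3$. The cycle $Z_D$ is bold and its spokes are
dashed. The shaded vertices lie in the set $I(S)$ from the proof of
Lemma~\ref{lem:graph}, for $S=\{\ol{x}_1,\ol{x}_2,\ol{x}_3\}$.}
\label{fig:graph}
\end{figure}

\begin{lemma}\label{lem:graph}
Let $G=h(\Theta)$.
\begin{enumerate}
\item $G$ is 3-colorable if and only if $\Theta$ is satisfiable.
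\item If $G-z$ is 3-colorable for a vertex $z$ of $Z_D$, then $\Theta-D$ is
  satisfiable.
\item Given a satisfying assignment for $\Theta-D$ for every clause $D$, we
  can compute a 3-coloring of $G-a$ for every edge or vertex $a$ in
  polynomial time.
\item We have $\chi(G)\le4$, and $\chi(G-a)\ge3$ for every edge or vertex
  $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by turning colorings into assignments. Take a 3-coloring of $G$,
or of $G-z$ for a vertex $z$ of a clause cycle. Since $u$ and $w$ are
adjacent, exactly one of $x$ and $\ol{x}$ has the color of $w$, for each
variable $x$. Declare this literal false. If all literals of a clause are
false, then all its spokes lead to the color of $w$, which leaves only two
colors for its odd cycle. Thus every clause whose cycle is intact is
satisfied. This proves (b) and the forward direction of (a).

To construct colorings, call a set of vertices \emph{good} for a graph if it
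is independent and meets every cycle. A good set yields a 3-coloring in
polynomial time: Give the set one color, and use the other two for the
remaining forest. For a set $S$ of literals that contains at least one of
$x$ and $\ol{x}$ for every variable $x$, let
\[
  I(S)=\{w\}\cup\{\text{literals not in }S\}
       \cup\{\text{clause-cycle vertices whose spoke ends in }S\}.
\]
Each spoke has exactly one end in $I(S)$, and so has $e_0$. Moreover, $I(S)$
contains at most one vertex of each $T_x$, and only vertices of odd index
from each $Z_D$. Hence $I(S)$ is independent. A cycle that avoids $I(S)$
uses neither a spoke nor $e_0$, and the only such cycles are the $T_x$ and
the $Z_D$. Therefore,
\begin{equation}\label{eq:cycles}
  \text{the cycles avoiding $I(S)$ are the $T_x$ with $x,\ol{x}\in S$
  and the $Z_D$ with $D\cap S=\emptyset$.}
\end{equation}
Identify an assignment with its set of true literals. If $S$ satisfies
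$\Theta$, then $I(S)$ is good for $G$ by~\eqref{eq:cycles}, which completes
the proof of (a).

For (c), let $S_D$ be the given assignment for $\Theta-D$. If some $S_D$
also satisfies $D$, we can color all of $G$ and are done. Otherwise, for
each $D$, the only cycle avoiding $I(S_D)$ is $Z_D$. We name a good set for
$G-e$ for each edge $e$.
\begin{enumerate}[label=\arabic*.]
\item If $e$ lies on $Z_D$, take $I(S_D)$.
\item If $e$ is the spoke of a vertex $z$ of $Z_D$, take $I(S_D)\cup\{z\}$.
  This set is independent in $G-e$ because the remaining neighbors of $z$
  lie on $Z_D$.
\item If $e$ lies on $T_x$, then one end of $e$ is a literal
  $\ell\in\{x,\ol{x}\}$. Choose a clause $D$ that contains $\ell$, and take
  $I(S_D\cup\{\ell\})$. By~\eqref{eq:cycles}, the only cycle of $G$ avoiding
  this set is $T_x$, which uses $e$.
\item If $e=e_0$, let $S$ be the set of all literals, and take
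  $I(S)\cup\{u\}$. This set is independent in $G-e$ because it contains no
  literal. By~\eqref{eq:cycles}, every cycle avoiding $I(S)$ passes through
  $u$.
\end{enumerate}
To color $G-v$ for a vertex $v$, restrict the coloring of $G-e$ for any edge
$e$ incident with $v$. Such an edge exists since $G$ has no isolated vertex.

For (d), note that Case~4 uses no assignment. So $G-e_0$ is always
3-colorable, and giving $u$ a fourth color shows that $\chi(G)\le4$. Finally,
$G$ has two vertex-disjoint odd cycles, and one of them survives any single
deletion.
\end{proof}

The hardness results now follow by composing $f$ and $h$.

\begin{lemma}\label{lem:builtin}
There are a polynomial-time many-one reduction $g$ from \Sat{} to
3-colorability and a polynomial-time algorithm that, given a CNF formula
$\Psi$ and an edge or vertex $a$ of $g(\Psi)$, outputs an optimal coloring
of $g(\Psi)-a$.\footnote{In~\cite[Lemmas~3 and~5]{BFHKW}, the algorithm
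receives only the graph $g(\Psi)-a$. To obtain that form, include $\Psi$ in
the name of every vertex; then $\Psi$ and $a$ can be recovered from
$g(\Psi)-a$.}
\end{lemma}

\begin{proof}
Let $g(\Psi)=h(f(\Phi_0,\Psi))$. By Corollary~\ref{cor:ring}(a) and
Lemma~\ref{lem:graph}(a), this is a reduction.
Corollary~\ref{cor:ring}(a) also provides the assignments from which
Lemma~\ref{lem:graph}(c) computes a 3-coloring of $g(\Psi)-a$. This coloring
is optimal by Lemma~\ref{lem:graph}(d).
\end{proof}

\begin{theorem}\label{thm:np}
It is \NP-hard to find an optimal coloring of a graph, even with access to
optimal colorings of all its one-edge-deleted and all its one-vertex-deleted
subgraphs.
\end{theorem}

\begin{proof}
To decide whether $\Psi$ is satisfiable, run an algorithm for this task on
$g(\Psi)$ and answer its queries with Lemma~\ref{lem:builtin}. The coloring
that it returns has at most three colors exactly if $\Psi$ is satisfiable.
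\end{proof}

In particular, the task is \NP-hard if only one of the two kinds of
neighbors is available. We turn to the minimality problems.

\begin{theorem}\label{thm:dp}
For every $k\ge3$, both \EMin{} and \VMin{} are \DP-complete.
\end{theorem}

\begin{proof}
Each of the two sets arises by removing the $k$-colorable graphs from an
\NP{} set, namely the graphs all of whose neighbors of the respective kind
are $k$-colorable. Thus both are in \DP.

For hardness, we reduce from \SatUnSat. Let $\Theta=f(\Phi,\Psi)$ and
$G_3=h(\Theta)$. Obtain $G_{k+1}$ from $G_k$ by adding a vertex $t$ adjacent
to all others; this raises the chromatic number by exactly one. By
Corollary~\ref{cor:ring}(b), it suffices to show that the following are
equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Theta$ is minimally unsatisfiable.
\item $G_k\in\EMin$.
\item $G_k\in\VMin$.
\end{enumerate}
Since $G_k$ has no isolated vertex, (ii) implies (iii).

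Assume (iii). Removing the $k-3$ added vertices, we see that $G_3$ is not
3-colorable but that $G_3-z$ is 3-colorable for every vertex $z$. Now (i)
follows from Lemma~\ref{lem:graph}(a) and~(b).

Assume (i). We prove (ii) by induction on $k$. For $k=3$, it follows from
Lemma~\ref{lem:graph}(a) and~(c). Suppose that (ii), and hence (iii), holds
for $k$. Then $G_{k+1}$ is not $(k+1)$-colorable. Let $e$ be an edge of
$G_{k+1}$. If $e$ lies in $G_k$, color $G_k-e$ with $k$ colors and give $t$
a new color. If $e=\{t,v\}$, color $G_k-v$ with $k$ colors and give both $t$
and $v$ the same new color. Either way, $G_{k+1}-e$ is $(k+1)$-colorable.
\end{proof}

\begin{corollary}\label{cor:critical}
Recognizing critical graphs and recognizing vertex-critical graphs are both
\DP-hard.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:graph}(d), a deletion can lower the chromatic number of
$G_3$ only from four to three. Hence $G_3$ is critical exactly if (ii) holds
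for $k=3$, and it is vertex-critical exactly if (iii) holds for $k=3$.
\end{proof}

\section{Conclusion and Future Research}

Two observations account for the hardness of coloring with help from
deletions. First, a ring of implications that enforces an entire formula can
be stopped at any one clause, and then only the literals of that clause need
to be set. Second, an odd cycle with spokes expresses a clause of any
length, and deleting any one of its edges or spokes cancels that clause.

Our argument does not settle two questions raised by Burjons et al.: whether
Vertex Cover stays \NP-hard with help from all one-edge-deleted subgraphs,
and whether recognizing critical graphs is complete for parallel access to
\NP. Since Corollary~\ref{cor:ring} does not refer to graphs, it may be a
convenient starting point for other minimality problems.

\end{document}
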